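\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\title[The wave operator on asymptotically de Sitter spaces]
{Self-adjointness and spectrum of the wave operator on asymptotically de Sitter spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Pin}{\mathcal{P}_{\mathrm{in}}}
\newcommand{\Pout}{\mathcal{P}_{\mathrm{out}}}
\newcommand{\Pmod}{\mathcal{P}_{0}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\fout}{f_{\mathrm{out}}}
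\newcommand{\bff}{\mathbf{f}}
\newcommand{\ess}{\operatorname{spec}_{\mathrm{ess}}}
\newcommand{\WF}{\operatorname{WF}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
  We show that the wave operator of every asymptotically de Sitter
  space is essentially self-adjoint. Above the mass threshold its
  spectrum is purely absolutely continuous, and the boundary value of
  its resolvent is the in-out Feynman propagator. Below the threshold
  the essential spectrum is governed by the map that sends light rays
  from past infinity to future infinity and back. It is the whole
  half-line unless this map has finite order. As an application, we
  find arbitrarily small compactly supported perturbations of de
  Sitter space that replace its discrete series by dense point
  spectrum, and others that create absolutely continuous spectrum on
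  the whole line.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove that the wave operator on an asymptotically de
Sitter space is essentially self-adjoint, identify the boundary value
of its resolvent, and determine its essential spectrum. We assume no
symmetry, smallness or evenness of the metric.

The wave operator $\Box_g$ of a Lorentzian manifold is symmetric on
$L^2$ of the spacetime. Since it is not elliptic, the Riemannian proofs
of essential self-adjointness do not apply, and the conclusion can fail
even for a globally hyperbolic and geodesically complete metric
\cite{Kam}. Derezi\'nski and Siemssen \cite{DS18,DS19} put forward two
properties that a well-behaved spacetime should have. First, $\Box_g$
should be essentially self-adjoint. Second, $(\Box_g+m^2-i0)^{-1}$
should exist and equal the in-out Feynman propagator, which is the
inverse selecting positive frequencies in the far future and negative
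frequencies in the far past. They treated static spacetimes and
conjectured these properties for asymptotically stationary ones.

Essential self-adjointness has since been proved for asymptotically
Minkowski spaces by Vasy \cite{Vas20} and by Nakamura and Taira
\cite{NT21}, for asymptotically static spaces by Nakamura and Taira
\cite{NT23}, and for radiative spacetimes by Jia, Molodyk and Sussman
\cite{JMS}. In the asymptotically Minkowski case, Taira \cite{Tai}
identified the boundary value of the resolvent, and Dang and Wrochna
\cite{DW} used the resolvent to derive a Lorentzian spectral action.

With a positive cosmological constant, to our knowledge, such results
were available only when variables separate. The spectral decomposition
on de Sitter space itself is classical \cite{Str}. Derezi\'nski and
Ga\ss\ \cite{DGa} discuss Robertson--Walker metrics and establish both
properties for de Sitter space. On even, non-trapping asymptotically de
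Sitter spaces, Zeitoun \cite{Zei} recently constructed a Feynman
inverse by microlocal Fredholm theory and used it as a substitute for
the resolvent in defining a spectral action.

We consider the spaces studied by Vasy \cite{Vas10} and Baskin
\cite{Bas10,Bas13}. They have the form
\begin{equation}\label{eq:metric}
  X=[0,L]_s\times Y,\qquad g=\frac{-ds^2+h_s}{\Omega^2},
\end{equation}
where $Y$ is a closed connected manifold of dimension $n\ge2$ and
$\Omega$ vanishes simply at $s=0$ and $s=L$. The precise definition is
in Section~\ref{sec:spaces}. Our sign convention makes
$(\Box_g+\lambda)u=0$ the Klein--Gordon equation with squared mass
$\lambda$.

The main result is the following.

\begin{thm}\label{thm:esa}
  If $(X,g)$ is an asymptotically de Sitter space, then $\Box_g$, with
  domain $C_c^\infty(X^\circ)$, is essentially self-adjoint on
  $L^2(X,dg)$.
\end{thm}

Let $A$ be the closure of $-\Box_g$. We write
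\[
  \lambda(\nu)=\frac{n^2}{4}-\nu^2,\qquad R(\nu)=(\lambda(\nu)-A)^{-1},
\]
the resolvent being defined at first for $\Re\nu>0$, $\nu\notin\R$. A
function has \emph{finite charge} if it lies in
$C^0((0,L);H^{1/2}(Y))\cap C^1((0,L);H^{-1/2}(Y))$.

\begin{thm}\label{thm:lap}
  Let $(X,g)$ be an asymptotically de Sitter space.
  \begin{enumerate}
  \item As a map $L^2_{\mathrm{comp}}(X^\circ)\to
    L^2_{\mathrm{loc}}(X^\circ)$, the resolvent $R(\nu)$ continues
    meromorphically to $\{\Re\nu>-\frac12\}\setminus\R$, with no poles
    on $i\R\setminus0$.
  \item Let $\sigma\in\R\setminus0$ and $F\in L^2_{\mathrm{comp}}$.
    Then $R(i\sigma)F$ is the only finite charge solution of
    $(\Box_g+\frac{n^2}4+\sigma^2)u=F$ for which
    $\Omega^{-n/2-i\sigma}u$ converges in $\mathcal D'(Y)$ both as
    $s\to0$ and as $s\to L$.
  \item The spectrum of $A$ contains $[\frac{n^2}{4},\infty)$. It is
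    purely absolutely continuous there, with infinite multiplicity.
  \end{enumerate}
\end{thm}

For $\sigma>0$ and $m^2=\frac{n^2}4+\sigma^2$, the operator
$R(i\sigma)$ is $(\Box_g+m^2-i0)^{-1}$. In proper time $t$ the factor
$\Omega^{i\sigma}$ behaves like $e^{-i\sigma|t|}$. Part (2) therefore
says that this boundary value is the in-out Feynman propagator, so both
properties of Derezi\'nski and Siemssen hold. In contrast with the
asymptotically Minkowski case, however, the resolvent never has the
wave front set of a Feynman parametrix (Proposition~\ref{prop:wf}).

The spectrum below $n^2/4$ depends on the global behavior of light
rays. Let $\kappa_\pm$ be the flow on $T^*Y\setminus0$, from $s=0$ to
$s=L$, of the time-dependent Hamiltonian $\mp|\eta|_{h_s}$. We call
\[
  \kappa=\kappa_-^{-1}\circ\kappa_+
\]
the \emph{return map}. It follows a light ray from past to future
infinity, passes to the other null covector with the same tangential
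part, and follows the new ray back. On de Sitter space $\kappa$ is the
identity. We say that $\kappa$ has a \emph{blue-shifted attractor} if
there is a nonempty open cone $\cC\subset T^*Y\setminus0$ such that
\begin{equation}\label{eq:attractor}
  \kappa(\overline{\cC})\subset\cC,\qquad
  |\kappa(\zeta)|_{h_0}>|\zeta|_{h_0}\quad\text{for all }
  \zeta\in\overline{\cC},
\end{equation}
where the closure is taken in $T^*Y\setminus0$. This is an open
condition on the metric.

\begin{thm}\label{thm:below}
  Let $(X,g)$ be an asymptotically de Sitter space.
  \begin{enumerate}
  \item If $\kappa$ has infinite order, then $\ess A=\R$.
  \item If $\kappa$ has finite order $m$, then for some $\nu_*\in\R$
    \[
      \ess A=\Big[\frac{n^2}{4},\infty\Big)\cup
      \Big\{\frac{n^2}{4}-\nu^2:\ \nu>0,\ \nu\in\nu_*+\frac1m\Z\Big\}.
    \]
  \item If $\kappa$ has a blue-shifted attractor, then the absolutely
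    continuous spectrum of $A$ is $\R$.
  \end{enumerate}
\end{thm}

For de Sitter space $m=1$ and $\nu_*=n/2$, and (2) gives the familiar
discrete series. As an application we show that this picture is
unstable in two different ways.

\begin{thm}\label{thm:examples}
  There are metrics of each of the following two kinds that agree with
  the de Sitter metric outside a fixed compact set and are arbitrarily
  close to it in $C^\infty$.
  \begin{enumerate}
  \item The spectrum of $A$ in $(-\infty,\frac{n^2}4)$ is pure point,
    and the eigenvalues are dense in this half-line.
  \item The absolutely continuous spectrum of $A$ is $\R$.
  \end{enumerate}
\end{thm}

We do not determine the spectral type below $n^2/4$ for an arbitrary
return map.

Our starting point is the idea behind Baskin's Strichartz estimates
\cite{Bas13}. Although the metric depends on time, the propagator is a
Fourier integral operator uniformly up to infinity, provided the
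distance to the boundary is treated as a semiclassical parameter, and
this description can be combined with weighted energy estimates. We
apply this idea to complex masses. A wave of frequency $N$ is described
by the exact de Sitter model for $s\lesssim1/N$ and by half-wave
propagators afterwards. It follows that solutions which are square
integrable near one end have Cauchy data in $H^{1/2}\times H^{-1/2}$,
and in general no better. The proofs in \cite{Vas20,NT21,NT23} gain
regularity by propagating it from infinity along one direction of each
light ray. Here only half a derivative can be gained, but that is
exactly what is needed to define the charge of a solution, and
Theorem~\ref{thm:esa} follows. Matching the two ends then reduces the
spectral problem, modulo compact operators, to that of one unitary
Fourier integral operator quantizing $\kappa$.

Several other ingredients have well-known antecedents. Solutions with
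prescribed behavior at infinity were constructed by Vasy \cite{Vas10},
who also showed that the scattering operator is a Fourier integral
operator. We need sharp bounds, holomorphic in the mass, and give a
direct construction. Splitting phase space at $s|\eta|\sim1$ is the
method of zones for degenerate hyperbolic equations \cite{Yag}. The
matching operator is a version of the Jost function, and
Lemma~\ref{lem:krein} is an identity of the type used in extension
theory \cite{BHS}. The dichotomy in Theorem~\ref{thm:below} is modeled
on theorems of Helton \cite{Hel} and of Duistermaat and Guillemin
\cite{DGu} for elliptic operators. Attractors are known to produce
continuous spectrum in the theory of internal waves \cite{CS,DWZ}. Our
proof of part (3) uses Cook's method and a contraction on a negative
Sobolev space in the spirit of \cite{FRS}.

Section~\ref{sec:spaces} reduces the problem to an equation on a
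cylinder, and Section~\ref{sec:energy} contains the energy estimates.
In Section~\ref{sec:poisson} we describe the solutions near one end.
Theorems~\ref{thm:esa}, \ref{thm:lap} and \ref{thm:below} are proved in
Sections~\ref{sec:esa}, \ref{sec:resolvent} and \ref{sec:below}, and
the application is in Section~\ref{sec:application}.

\subsection{Notation}

A dot denotes $\partial_s$, and $s_0=L/2$. We fix a smooth positive
density $dy$ on $Y$ and write $L^2=L^2(Y,dy)$. Inner products are
linear in the first slot. The norm of $H^r=H^r(Y)$ is
$\|f\|_r=\|\Lambda_0^rf\|$, with $\Lambda_0$ defined in
Section~\ref{sec:spaces}. We write $\Psi^k$ for the classical
pseudodifferential operators of order $k$ on $Y$. We write $\cL^k$ for
the operators, or families of operators, that map $H^r\to H^{r-k}$ for
every $r\in\R$, uniformly in $s$. We also set
\[
  \cH=L^2(X,\Omega^{-2}ds\,dy),\qquad
  \cH^r=L^2\big((0,s_0),s^{-2}ds;H^r\big).
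\]
The parameter $\nu$ always satisfies $\Re\nu>-\frac12$, and
\[
  \theta=\frac{\pi\nu}{2}+\frac\pi4,\qquad
  z=z(\nu)=e^{4i\theta}=-e^{2\pi i\nu}.
\]
Constants may depend on Sobolev exponents and are locally uniform in
$\nu$.

\section{Asymptotically de Sitter spaces}\label{sec:spaces}

\begin{defn}
  An \emph{asymptotically de Sitter space} is a pair $(X,g)$ of the
  form \eqref{eq:metric}, where $h_s$, $0\le s\le L$, is a smooth
  family of Riemannian metrics on $Y$, and $\Omega\in C^\infty(X)$ is
  positive on $X^\circ$, with $\Omega=0$ and $|\partial_s\Omega|=1$ on
  $\partial X$.
\end{defn}

The spaces in \cite[Section 2]{Bas13} have metric $(-dx^2+h)/x^2$ near
the boundary and carry a global time function that equals $\pm(1-x)$
there. Taking $s$ to be this function plus one, flowing along its
gradient, and setting $\Omega^2=-g^{-1}(ds,ds)$ puts them in the form
above. De Sitter space is the case $L=\pi$, $\Omega=\sin s$, with $h_s$
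the round metric on $\mathbb S^n$.

\subsection{Reduction to a cylinder}

With the divergence taken with respect to $dy$, let
\[
  \Lambda=\Lambda(s)=\big(1-\operatorname{div}h_s^{-1}d\big)^{1/2},
  \qquad \Lambda_0=\Lambda(0).
\]
The powers $\Lambda(s)^r$ form smooth families of invertible
self-adjoint elements of $\Psi^r$. The principal symbol of $\Lambda$ is
$|\eta|_{h_s}$. If functions are identified with half-densities through
$dy$, then the subprincipal symbol of $\Lambda^2$ vanishes, and hence
so does that of $\Lambda$.

Write the volume density of $h_s$ as $J\,dy$ and put
$\phi=\Omega^{(1-n)/2}J^{1/2}$. The map $u\mapsto w=\phi u$ is unitary
from $L^2(X,dg)$ to $\cH$, and
\[
  \phi\,\Box_g\,\phi^{-1}=\Omega^2\Big(\partial_s^2+\Lambda^2-1
  -\frac{\ddot\phi}{\phi}
  +\frac{\operatorname{div}h_s^{-1}d\phi}{\phi}\Big).
\]
The last quotient is smooth on $X$, and
$\ddot\phi/\phi-\frac{n^2-1}{4}\Omega^{-2}\in\Omega^{-1}C^\infty(X)$.
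Therefore $\phi(\Box_g+\lambda(\nu))\phi^{-1}=\Omega^2Q_\nu$, where
\begin{equation}\label{eq:Q}
  Q_\nu=\partial_s^2+\Lambda^2-\frac{\nu^2-\frac14}{\Omega^2}
  +\frac{V}{\Omega}
\end{equation}
and $V\in C^\infty(X)$ is real. From now on we work with $w$, and
regard $A$ and $R(\nu)$ as operators on $\cH$. On $(0,s_0]$ we have
\begin{equation}\label{eq:Qhalf}
  Q_\nu=\partial_s^2+\Lambda^2-\frac{\nu^2-\frac14}{s^2}+\frac{V_\nu}{s},
\end{equation}
with $V_\nu$ smooth on $[0,s_0]\times Y$ and polynomial in $\nu$. The
substitution $s\mapsto L-s$ gives the same form at the other end.

\subsection{The half-wave propagators}

Define $U_\pm(s,s_1)$ by
\[
  \partial_sU_\pm(s,s_1)=\pm i\Lambda(s)U_\pm(s,s_1),\qquad
  U_\pm(s_1,s_1)=1.
\]
We use the following standard facts \cite[Chapters IV and VIII]{Tay}.
These operators are unitary on $L^2$ and belong to $\cL^0$. They are
classical Fourier integral operators of order zero associated with the
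flows of $\mp|\eta|_{h_s}$. Conjugation by them takes an element of
$\Psi^k$ to a smooth family in $\Psi^k$ and transports its principal
symbol along the flow (Egorov's theorem). We set
\[
  U_\pm=U_\pm(L,0),\qquad M=U_-^{-1}U_+ .
\]
Thus $M$ is unitary, and if $B\in\Psi^k$ has principal symbol $b$, then
$M^{-1}BM$ has principal symbol $b\circ\kappa$.

\begin{lem}\label{lem:W}
  The operators $W_\pm(s)=\Lambda(s)^{-1/2}U_\pm(s,0)$ satisfy
  \begin{align}
    S_\pm:=(\partial_s^2+\Lambda^2)W_\pm&\in\cL^{-1/2},\label{eq:W1}\\
    T_\pm:=\dot W_\pm\mp iW_\pm\Lambda_0&\in\cL^{-1/2}+s\cL^{1/2},
    \label{eq:W2}\\
    W_\pm-\Lambda_0^{-1/2}e^{\pm is\Lambda_0}&\in
    s\cL^{-1/2}+s^2\cL^{1/2}.\label{eq:W3}
  \end{align}
\end{lem}

\begin{proof}
  Write $U=U_\pm(s,0)$. Then
  \[
    S_\pm=\Big(\partial_s^2(\Lambda^{-1/2})\pm
    i\big(2\partial_s(\Lambda^{-1/2})\Lambda
    +\Lambda^{-1/2}\dot\Lambda\big)\Big)U .
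  \]
  The principal symbols of the two terms of order $\frac12$ cancel,
  which gives \eqref{eq:W1}. Next,
  $\partial_s(U^{-1}\Lambda U)=U^{-1}\dot\Lambda U$, so
  $\Lambda U-U\Lambda_0\in s\cL^1$. Since
  \[
    T_\pm=\partial_s(\Lambda^{-1/2})U\pm
    i\Lambda^{-1/2}(\Lambda U-U\Lambda_0),
  \]
  this gives \eqref{eq:W2}. Finally, $\Lambda-\Lambda_0\in s\cL^1$, so
  Duhamel's formula yields $U-e^{\pm is\Lambda_0}\in s^2\cL^1$.
  Together with $\Lambda^{-1/2}-\Lambda_0^{-1/2}\in s\cL^{-1/2}$, this
  gives \eqref{eq:W3}.
\end{proof}

\section{Energy estimates}\label{sec:energy}

We prove two estimates on $(0,s_0]$. At frequency $N$, we will use the
first for $s\lesssim1/N$ and the second for $s\gtrsim1/N$. Define
\begin{align*}
  e_r(w;s)^2&=\|\Lambda^{r+1/2}w(s)\|^2+\|\Lambda^{r-1/2}\dot w(s)\|^2,\\
  E_r(w;s)^2&=e_r(w;s)^2+s^{-2}\|\Lambda^{r-1/2}w(s)\|^2 .
\end{align*}

Let $\psi=-V_\nu(0,\cdot)/(1+2\nu)$. From \eqref{eq:Qhalf} we find
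\[
  Q_\nu\big(s^{1/2+\nu}e^{s\psi}v\big)=s^{1/2+\nu}e^{s\psi}\tilde Q_\nu v,
  \qquad
  \tilde Q_\nu=\partial_s^2+\frac{1+2\nu}{s}\partial_s+\Lambda^2+D_\nu,
\]
where
\[
  D_\nu=2\psi\partial_s+\psi^2+e^{-s\psi}[\Lambda^2,e^{s\psi}]
  +s^{-1}\big(V_\nu-V_\nu(0,\cdot)\big).
\]
This is a first order differential operator whose coefficients are
smooth on $[0,s_0]\times Y$ and holomorphic in $\nu$.

\begin{lem}\label{lem:energy1}
  For $r\in\R$ and $0<s_1\le s\le s_0$, with a constant independent of
  $s_1$,
  \[
    e_r(v;s)\lesssim e_r(v;s_1)
    +\int_{s_1}^s\|\tilde Q_\nu v(\tau)\|_{r-1/2}\,d\tau .
  \]
\end{lem}

\begin{proof}
  Differentiating and using the equation, we obtain
  \[
    \partial_se_r^2\le-\frac{2+4\Re\nu}{s}\|\Lambda^{r-1/2}\dot v\|^2
    +Ce_r^2+Ce_r\|\tilde Q_\nu v\|_{r-1/2}.
  \]
  The first term is nonpositive, so Gronwall's inequality applies.
\end{proof}

\begin{prop}\label{prop:energy2}
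  Let $\ell\ge|\nu^2-\frac14|+\frac32$ be an integer. For $r\in\R$ and
  $0<s_1\le s\le s_0$, with a constant independent of $s_1$,
  \[
    E_r(w;s)\lesssim\sum_{j=0}^{\ell}\Big(s_1^{-j}E_{r-j}(w;s_1)
    +\int_{s_1}^s\tau^{-j}\|Q_\nu w(\tau)\|_{r-j-1/2}\,d\tau\Big).
  \]
\end{prop}

\begin{proof}
  By Duhamel's principle we may assume $Q_\nu w=0$. When we
  differentiate $E_r^2$, the term $V_\nu/s$ contributes $O(E_r^2)$, and
  the derivative of the weight $s^{-2}$ has a favorable sign. Hence
  \[
    \partial_sE_r^2\le CE_r^2+(2\ell-1)s^{-2}
    \|\Lambda^{r-1/2}w\|\,\|\Lambda^{r-1/2}\dot w\| .
  \]
  Since $\|\Lambda^{r-1/2}w\|\le\min(sE_r,E_{r-1})$, for every $r$ we
  have
  \begin{equation}\label{eq:twobounds}
    \partial_sE_r\le CE_r+\big(\ell-\tfrac12\big)
    \min\big(s^{-1}E_r,\;s^{-2}E_{r-1}\big).
  \end{equation}
  Put $a=\sum_{j\le\ell}s_1^{-j}E_{r-j}(w;s_1)$. We claim that
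  \[
    s_1^{-j}E_{r-j}(w;s)\lesssim(s/s_1)^{j-1/2}a,\qquad 1\le j\le\ell .
  \]
  For $j=\ell$ this follows from the first bound in
  \eqref{eq:twobounds}. If it holds for $j$, the second bound gives
  \[
    s_1^{-(j-1)}E_{r-j+1}(w;s)\lesssim
    a+a\,s_1\int_{s_1}^s\tau^{-2}(\tau/s_1)^{j-1/2}\,d\tau .
  \]
  For $j\ge2$ this is the claim for $j-1$. For $j=1$ the right side is
  $O(a)$, which proves the proposition.
\end{proof}

\section{The Poisson operators}\label{sec:poisson}

\subsection{The model operator}

The function $j(x)=\sqrt{2\pi x}\,J_\nu(x)$ solves
\[
  j''+j=(\nu^2-\tfrac14)x^{-2}j .
\]
We need two classical representations of it \cite[Chapters III and
VII]{Wat}:
\[
  j(x)=x^{1/2+\nu}\beta(x)=e^{ix}a_+(x)+e^{-ix}a_-(x).
\]
The function $\beta$ is even and entire, and
$c_\nu:=\beta(0)=\sqrt{2\pi}\,2^{-\nu}/\Gamma(1+\nu)$ is nonzero. The
functions $e^{\pm ix}a_\pm$ are $\sqrt{\pi x/2}$ times the Hankel
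functions. Thus
\begin{equation}\label{eq:apm}
  a_\pm''\pm2ia_\pm'=(\nu^2-\tfrac14)x^{-2}a_\pm,
\end{equation}
and for $x\ge s_0$ we have $a_\pm=e^{\mp i\theta}+O(x^{-1})$ and
$a_\pm'=O(x^{-2})$.

If in \eqref{eq:Qhalf} we freeze $\Lambda$ at $s=0$ and drop $V_\nu$,
the resulting equation is solved by
\[
  \Pmod f(s)=\Lambda_0^{-1/2}j(s\Lambda_0)f
  =s^{1/2+\nu}\beta(s\Lambda_0)\Lambda_0^\nu f .
\]
Let $f_k$ be the coefficients of a distribution $f$ in an orthonormal
eigenbasis of $\Lambda_0$, with eigenvalues $\mu_k\ge1$. For
$\Re\nu>0$,
\begin{equation}\label{eq:modelnorm}
  \|\Pmod f\|_{\cH^r}^2=\sum_k\mu_k^{2r}|f_k|^2
  \int_0^{s_0\mu_k}\frac{|j(x)|^2}{x^2}\,dx\approx\|f\|_r^2,
\end{equation}
where both sides may be infinite.

\subsection{The exact solutions}

For $f\in\mathcal D'(Y)$ put $f_0=c_\nu\Lambda_0^\nu f$. The function
$\tilde Q_\nu f_0=(\Lambda^2+D_\nu)f_0$ is bounded on $[0,s_0]$ with
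values in some Sobolev space. By Lemma~\ref{lem:energy1}, the Duhamel
integral of this function converges at $s=0$. Subtracting it from $f_0$
gives a solution of $\tilde Q_\nu v=0$ such that $v-f_0$ and $\dot v$
are $O(s)$ in some Sobolev space. We define
\[
  \Pin(\nu)f=s^{1/2+\nu}e^{s\psi}v,
\]
and extend it to $0<s<L$ as a solution of $Q_\nu w=0$.

The map $\Pin(\nu)$ is injective, holomorphic in $\nu$, and continuous
between Sobolev spaces with a fixed finite loss of derivatives. We
define $\Pout(\nu)$ in the same way at $s=L$. Our next goal is to
remove the loss.

We record the Cauchy data of $w$ at $s_0$ by
$\Theta w=(\Theta_+w,\Theta_-w)$, where
\[
  \Theta_\pm w=\tfrac12U_\pm(L,s_0)
  \big(\Lambda^{1/2}w\mp i\Lambda^{-1/2}\dot w\big)\big|_{s=s_0}.
\]
This identifies $H^{r+1/2}\times H^{r-1/2}$ with $H^r\oplus H^r$. In
particular, a solution has finite charge exactly when
$\Theta w\in L^2\oplus L^2$.

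\begin{prop}\label{prop:poisson}
  There are families $K_{\mathrm{in}}(\nu)$ and $K_{\mathrm{out}}(\nu)$
  in $\cL^{-1/2}$, holomorphic in $\Re\nu>-\frac12$, such that
  \begin{equation}\label{eq:principal}
    \begin{aligned}
      \Theta\Pin f&=(e^{-i\theta}U_+f,\;e^{i\theta}U_-f)+K_{\mathrm{in}}f,\\
      \Theta\Pout f&=(e^{i\theta}f,\;e^{-i\theta}f)+K_{\mathrm{out}}f .
    \end{aligned}
  \end{equation}
  If $\Re\nu>0$, then for every $r$
  \begin{equation}\label{eq:compare}
    \|(\Pin-\Pmod)f\|_{\cH^{r+1/5}}\lesssim\|f\|_r .
  \end{equation}
\end{prop}

\begin{proof}
  Let $N\ge1$ be dyadic, and suppose first that $\|f\|=1$ and
  $f=\mathbf 1_{[N,2N)}(\Lambda_0)f$. We write $\cO(a)$ for a function
  on $Y$ whose $H^r$ norm is at most $C_raN^r$ for every $r\in\R$. An
  element of $\cL^k$ maps $\cO(a)$ to $\cO(aN^k)$. Put $\rho=\Re\nu$
  and $s_N=s_0/N$.

  \emph{The region $s\le s_N$.} Let
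  $v_0=\beta(s\Lambda_0)\Lambda_0^\nu f$. It has the same data as $v$
  at $s=0$, and $v_0=\cO(N^\rho)$, $\dot v_0=\cO(N^{\rho+1})$. Moreover
  \[
    \tilde Q_\nu v_0=(\Lambda^2-\Lambda_0^2+D_\nu)v_0=\cO(N^{\rho+1}).
  \]
  Lemma~\ref{lem:energy1} gives $v-v_0=\cO(sN^\rho)$ and
  $\dot v-\dot v_0=\cO(sN^{\rho+1})$. It follows that
  \begin{equation}\label{eq:zone1}
    (\Pin-\Pmod)f=\cO(s^{3/2+\rho}N^\rho),\qquad
    \partial_s(\Pin-\Pmod)f=\cO(s^{1/2+\rho}N^\rho).
  \end{equation}

  \emph{The region $s_N\le s\le s_0$.} Here we compare $\Pin f$ with
  \[
    \tilde w(s)=\sum_\pm W_\pm(s)\,a_\pm(s\Lambda_0)f .
  \]
  We omit the argument $s\Lambda_0$, and note that $a_\pm f=\cO(1)$ and
  $\Lambda_0a_\pm'f=\cO(N^{-1}s^{-2})$. By \eqref{eq:apm},
  \eqref{eq:W1} and \eqref{eq:W2},
  \begin{equation}\label{eq:error}
    Q_\nu\tilde w=\sum_\pm\big(S_\pm a_\pm f+2T_\pm\Lambda_0a_\pm'f\big)
    +\frac{V_\nu}{s}\tilde w=\cO(s^{-1}N^{-1/2}).
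  \end{equation}
  Since $\Pmod f=\sum_\pm\Lambda_0^{-1/2}e^{\pm is\Lambda_0}a_\pm f$,
  the estimate \eqref{eq:W3} and the trivial bound give
  \begin{equation}\label{eq:zone2model}
    \tilde w-\Pmod f=\cO\big(N^{-1/2}\min(1,s^2N)\big).
  \end{equation}
  We also have
  \[
    \partial_s(\tilde w-\Pmod f)=\sum_\pm\Big(T_\pm a_\pm f+
    \big(W_\pm-\Lambda_0^{-1/2}e^{\pm is\Lambda_0}\big)
    \Lambda_0(a_\pm'\pm ia_\pm)f\Big),
  \]
  which is $\cO(N^{-1/2})$ at $s=s_N$. Combining these bounds with
  \eqref{eq:zone1}, we get $E_r(\Pin f-\tilde w;s_N)\lesssim N^{r-1}$
  for every $r$. Now apply Proposition~\ref{prop:energy2} with
  $s_1=s_N$ and use \eqref{eq:error}. The result is
  \begin{equation}\label{eq:zone2}
    E_r(\Pin f-\tilde w;s)\lesssim N^{r-1}\log(2N),\qquad
    s_N\le s\le s_0 .
  \end{equation}

  \emph{Summation.} Since
  $\dot W_\pm\mp i\Lambda W_\pm\in\cL^{-1/2}$, the asymptotics of
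  $a_\pm$ show that
  \[
    \Theta\tilde w=(e^{-i\theta}U_+f,\;e^{i\theta}U_-f)+\cO(N^{-1}).
  \]
  By \eqref{eq:zone2}, $K_{\mathrm{in}}f=\cO(N^{-1}\log2N)$. Summing
  over the dyadic pieces of a general $f$ gives
  $K_{\mathrm{in}}\in\cL^{-1/2}$. This family is locally bounded in
  $\nu$ and holomorphic on smooth $f$, so it is holomorphic.

  The substitution $s\mapsto L-s$ exchanges the two half-wave
  equations. The leading part of $\Pout f$ near $s_0$ is therefore
  $\sum_\pm e^{\pm i\theta}\Lambda^{-1/2}U_\pm(s,L)f$, which gives the
  second line of \eqref{eq:principal}.

  Finally, for a dyadic piece and $\rho>0$, the bounds
  \eqref{eq:zone1}, \eqref{eq:zone2} and \eqref{eq:zone2model} give
  \begin{align*}
    N^{-2r}\|(\Pin-\Pmod)f\|_{\cH^r}^2&\lesssim
    \frac{\log^2(2N)}{N^2}
    +\frac1N\int_0^\infty\min(1,s^4N^2)\frac{ds}{s^2}\\
    &\lesssim N^{-1/2}.
  \end{align*}
  Since $\frac15<\frac14$, summation proves \eqref{eq:compare}.
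\end{proof}

By \eqref{eq:modelnorm} and \eqref{eq:compare}, $\Pin:L^2\to\cH^0$ is
bounded when $\Re\nu>0$. We next show that it produces all the square
integrable solutions.

\subsection{Completeness}

\begin{prop}\label{prop:complete}
  Suppose that $Q_\nu w=0$ on $(0,s_0)\times Y$.
  \begin{enumerate}
  \item If $\Re\nu>0$ and $w\in\cH^0$, then $w=\Pin f$ with $f\in L^2$.
  \item If $\Re\nu=0$ and $w\in\cH^0$, then $w=0$.
  \item If $\nu\in i\R\setminus0$, $w$ has finite charge, and
    $s^{-1/2-\nu}w$ converges in $\mathcal D'(Y)$ as $s\to0$, then
    $w=\Pin f$ with $f\in L^2$.
  \end{enumerate}
  The corresponding statements hold at $s=L$.
\end{prop}

\begin{proof}
  Put $t=-\log s$ and $\omega=s^{-1/2}w$. Then $w\in\cH^0$ means
  $\omega\in L^2(dt;L^2)$, and the equation becomes
  \[
    (\partial_t^2-\nu^2)\omega=-e^{-t}(e^{-t}\Lambda^2+V_\nu)\omega .
  \]
  Say that $\omega$ \emph{has rate $\alpha$} if
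  $e^{\alpha t}\omega\in L^2(dt;H^r)$ for some $r$. Suppose that
  $\omega$ has rate $\alpha_0$, that $0<\alpha\le\alpha_0+1$, and that
  $\alpha\ne\Re\nu$. The polynomial $(i\tau-\alpha)^2-\nu^2$ has no
  real zeros. Extending the right side by zero and taking the Fourier
  transform in $t$, we obtain
  \begin{equation}\label{eq:step}
    \omega=\omega_0+\omega_1,\qquad
    (\partial_t^2-\nu^2)\omega_0=0,\qquad
    e^{\alpha t}\omega_1\in H^2(dt;H^{r-2}).
  \end{equation}

  We first claim that a solution with a rate greater than $\Re\nu$
  vanishes. No nonzero $\omega_0$ has such a rate. Repeated use of
  \eqref{eq:step} therefore shows that $\omega$ and $\partial_t\omega$
  are $O(e^{-(\Re\nu+2)t})$ in some Sobolev space. The function
  $v=s^{-\nu}e^{-s\psi}\omega$ solves $\tilde Q_\nu v=0$, and for $r$
  sufficiently negative $e_r(v;s_1)\to0$ as $s_1\to0$. By
  Lemma~\ref{lem:energy1}, $v=0$.

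  In case (2), apply \eqref{eq:step} with $\alpha=1$. Then $\omega_0$
  is square integrable in $t$, so it is zero, and the claim gives
  $w=0$.

  In case (1), square integrability forces $\omega_0=e^{-\nu t}f_0$. If
  $\alpha<\Re\nu$, then $\omega$ has rate $\alpha$ and we can repeat
  the step. After finitely many steps, \eqref{eq:step} holds with
  $\alpha>\Re\nu$ and $f_0\in\mathcal D'(Y)$. Let
  $f=c_\nu^{-1}\Lambda_0^{-\nu}f_0$. The solution
  $s^{-1/2}(w-\Pin f)$ has a rate greater than $\Re\nu$, so
  $w=\Pin f$. If $f\in H^r$, then by \eqref{eq:compare}
  \[
    \Pmod f=w-(\Pin-\Pmod)f\in\cH^{\min(0,r+1/5)}.
  \]
  By \eqref{eq:modelnorm}, $f\in H^{\min(0,r+1/5)}$. Iterating gives
  $f\in L^2$.

  In case (3), the uniform boundedness principle shows that $\omega$ is
  bounded in some $H^r$. Hence \eqref{eq:step} holds with
  $\alpha=\frac12$ and $\omega_0=e^{-\nu t}f_0+e^{\nu t}f_1$.
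  Convergence of $e^{\nu t}\omega$ forces $f_1=0$, and as before
  $w=\Pin f$ for a distribution $f$. Since $\Theta w\in L^2\oplus L^2$,
  formula \eqref{eq:principal} shows that $f\in H^r$ implies
  $f\in H^{\min(0,r+1/2)}$. Thus $f\in L^2$.
\end{proof}

\section{Essential self-adjointness}\label{sec:esa}

The \emph{charge} of $w$ at time $s$ is
$q(w;s)=\Im\langle\dot w(s),w(s)\rangle$. It is continuous on
$H^{1/2}\times H^{-1/2}$. For smooth $w$, formula \eqref{eq:Q} gives
\begin{equation}\label{eq:green}
  \partial_sq(w;s)=\Im(\nu^2)\,\|\Omega^{-1}w\|^2
  +\Im\langle Q_\nu w,w\rangle .
\end{equation}

\begin{lem}\label{lem:charge}
  Let $f\in L^2$. If $\Re\nu>0$, then
  \begin{align*}
    q(\Pin f;s_0)&=\Im(\nu^2)\int_0^{s_0}\|\Omega^{-1}\Pin f\|^2\,ds,\\
    q(\Pout f;s_0)&=-\Im(\nu^2)\int_{s_0}^{L}\|\Omega^{-1}\Pout f\|^2\,ds .
  \end{align*}
  If $\nu=i\sigma$ with $\sigma\in\R$, then for all $s$
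  \[
    q(\Pin f;s)=-q(\Pout f;s)=2\sinh(\pi\sigma)\|f\|^2 .
  \]
\end{lem}

\begin{proof}
  By Proposition~\ref{prop:poisson}, every term is continuous in
  $f\in L^2$, so we may take $f$ smooth. As $s\to0$,
  \[
    q(\Pin f;s)=s^{2\Re\nu}
    \big(\Im\nu\,\|c_\nu\Lambda_0^\nu f\|^2+O(s)\big).
  \]
  Now integrate \eqref{eq:green} and use
  $\sigma|c_{i\sigma}|^2=2\sinh\pi\sigma$. At the other end, reversing
  $s$ changes the sign of $q$.
\end{proof}

For $\bff=(\fin,\fout)\in L^2\oplus L^2$ define the \emph{matching
operator}
\[
  \cJ(\nu)\bff=\Theta\big(\Pout(\nu)\fout-\Pin(\nu)\fin\big).
\]
It is a holomorphic family of bounded operators on $L^2\oplus L^2$.

\begin{prop}\label{prop:J}
  The operator $\cJ(\nu)$ is Fredholm if $z(\nu)\notin\ess M$. It is
  invertible if $\Re\nu\ge0$ and $\nu\notin\R$.
\end{prop}

\begin{proof}
  Make the invertible substitution $\fin=f$,
  $\fout=e^{2i\theta}U_-f+e^{i\theta}f_1$. By \eqref{eq:principal},
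  \begin{equation}\label{eq:J}
    \cJ(\nu)\bff=\big(e^{-i\theta}U_-(z-M)f+e^{2i\theta}f_1,\;f_1\big)
    +K(\nu)(f,f_1),
  \end{equation}
  where $K(\nu)\in\cL^{-1/2}$ is holomorphic. Since $K(\nu)$ is
  compact on $L^2\oplus L^2$, the first statement follows.

  If $\nu\notin\R$, then $|z|\neq1$. Thus $z-M$ is invertible and
  $\cJ(\nu)$ has index zero. Suppose that also $\Re\nu\ge0$ and
  $\cJ(\nu)\bff=0$, so that $\Pin\fin=\Pout\fout=:w$. We compare the
  two expressions for $q(w;s_0)$ in Lemma~\ref{lem:charge}. If
  $\Re\nu>0$ they give $\Im(\nu^2)\|w\|_{\cH}^2=0$. If $\nu=i\sigma$
  they give $\sinh(\pi\sigma)\|\bff\|^2=0$. In both cases $\bff=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:esa}]
  We must show that a distributional solution $u\in L^2(X,dg)$ of
  $(\Box_g+\lambda)u=0$ vanishes when $\lambda\notin\R$. Write
  $\lambda=\lambda(\nu)$ with $\Re\nu>0$ and $\nu\notin\R$, and put
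  $w=\phi u$. By Proposition~\ref{prop:complete}(1) there are
  $\fin,\fout\in L^2$ with $w=\Pin\fin$ for $s<s_0$ and $w=\Pout\fout$
  for $s>s_0$. The equation shows that $w$ is $C^1$ in $s$ with values
  in $H^{-2}$, so the Cauchy data agree at $s_0$. Hence
  $\cJ(\nu)\bff=0$, and Proposition~\ref{prop:J} gives $w=0$.
\end{proof}

In particular, the domain of $A$ consists of all $w\in\cH$ with
$\Omega^2Q_\nu w\in\cH$ in the sense of distributions.

\section{The resolvent}\label{sec:resolvent}

\subsection{The Feynman propagator}

Let $G_{\mathrm{ret}}(\nu)$ and $G_{\mathrm{adv}}(\nu)$ be the retarded
and advanced inverses of $\Omega^2Q_\nu$, and put
$G=G_{\mathrm{ret}}-G_{\mathrm{adv}}$. These operators are entire in
$\nu$ and map $L^2_{\mathrm{comp}}$ to
$C^0((0,L);H^1)\cap C^1((0,L);L^2)$. Let $\chi(s)$ be smooth, equal to
$0$ near $s=0$ and to $1$ near $s=L$. If $Q_\nu w=0$, then
\begin{equation}\label{eq:cutoff}
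  F=\Omega^2Q_\nu(\chi w)\quad\text{satisfies}\quad
  G_{\mathrm{ret}}F=\chi w,\quad GF=w .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lap}]
  Let $F\in L^2_{\mathrm{comp}}$, $\Re\nu>0$ and $\nu\notin\R$. We
  claim that, with $\bff=\cJ(\nu)^{-1}\Theta GF$,
  \begin{equation}\label{eq:resolvent}
    R(\nu)F=G_{\mathrm{ret}}F+\Pin\fin=G_{\mathrm{adv}}F+\Pout\fout .
  \end{equation}
  The last two expressions agree by the choice of $\bff$. Their common
  value $w$ solves $\Omega^2Q_\nu w=F$. It equals $\Pin\fin$ near $s=0$
  and $\Pout\fout$ near $s=L$. So it lies in $\cH$, and hence in the
  domain of $A$. This proves the claim.

  By Proposition~\ref{prop:J} and the analytic Fredholm theorem,
  $\cJ(\nu)^{-1}$ is meromorphic on both components of
  $\{\Re\nu>-\frac12\}\setminus\R$, with no poles in $\Re\nu\ge0$. Thus
  \eqref{eq:resolvent} proves (1).

  At $\nu=i\sigma$, formula \eqref{eq:resolvent} gives a solution with
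  the properties in (2). By Proposition~\ref{prop:complete}(3), the
  difference of two such solutions has the form
  $\Pin\fin=\Pout\fout$ with $\bff\in L^2\oplus L^2$. It vanishes
  because $\cJ(i\sigma)$ is injective.

  For (3), Stone's formula and (1) show that the spectral measure of
  $F\in C_c^\infty$ is absolutely continuous on $(\frac{n^2}4,\infty)$.
  Such $F$ are dense, and $\frac{n^2}4$ is not an eigenvalue by
  Proposition~\ref{prop:complete}(2). So the spectrum in
  $[\frac{n^2}4,\infty)$ is purely absolutely continuous. To compute
  the density at $\frac{n^2}4+\sigma^2$, $\sigma>0$, we integrate
  \eqref{eq:green} for $w=R(i\sigma)F$ across the support of $F$. This
  is justified by approximating the Cauchy data of $w$ by smooth data.
  With Lemma~\ref{lem:charge} we find that the density is
  \[
    \frac1\pi\Im\langle R(i\sigma)F,F\rangle_{\cH}
    =\frac{2\sinh\pi\sigma}{\pi}
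    \big\|\cJ(i\sigma)^{-1}\Theta G(i\sigma)F\big\|^2 .
  \]
  By \eqref{eq:cutoff}, $GF$ ranges over all smooth solutions. This
  quadratic form in $F$ therefore has infinite rank for every
  $\sigma>0$. As it is continuous in $\sigma$, the spectrum fills the
  half-line and has infinite multiplicity.
\end{proof}

\subsection{An obstruction to the Feynman wave front condition}

Let $\mathcal R$ be the union of the diagonal of
$T^*X^\circ\setminus0$ and the set of pairs lying on a common null
bicharacteristic. The twisted wave front set of each distinguished
parametrix of Duistermaat and H\"ormander \cite{DH}, including the
Feynman parametrix, lies in $\mathcal R$. On de Sitter space the next
statement can be read from the explicit formulas in \cite{DGa}.

\begin{prop}\label{prop:wf}
  If $\Re\nu\ge0$ and $\nu\notin\R$, then
  $\WF'(R(\nu))\not\subset\mathcal R$.
\end{prop}

\begin{proof}
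  Let $\Sigma_+$ be the half of the characteristic set on which the
  variable dual to $s$ is positive. We use the standard decoupling of a
  strictly hyperbolic equation into half-wave equations
  \cite[Chapter IX]{Tay}. It shows that a solution with
  $\Theta w\in H^r\oplus H^r$ and $\WF(w)\subset\Sigma_+$ has
  $\Theta_-w\in H^{r+1}$. If such a solution is $\Pin f$ or $\Pout f$
  with $f\in H^r$, then \eqref{eq:principal} gives $f\in H^{r+1/2}$. By
  iteration $f$ is smooth, and so is the solution.

  Choose a $C^2$ solution $w$ with $\emptyset\ne\WF(w)\subset\Sigma_+$,
  and let $F$ be as in \eqref{eq:cutoff}. By \eqref{eq:resolvent},
  \[
    \Pin\fin=R(\nu)F-\chi w,\qquad \Pout\fout=\Pin\fin+w .
  \]
  If $\WF'(R(\nu))\subset\mathcal R$, both solutions have wave front
  set in $\Sigma_+$, so both are smooth. Then $w$ is smooth, a
  contradiction.
\end{proof}

\section{The spectrum below the threshold}\label{sec:below}

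\subsection{Reduction to the return operator}

For $\Re\nu>0$ define $\Gamma(\nu):L^2\oplus L^2\to\cH$ by
\[
  \Gamma(\nu)\bff=\mathbf 1_{s<s_0}\Pin(\nu)\fin
  +\mathbf 1_{s>s_0}\Pout(\nu)\fout .
\]
This family is locally bounded and weakly holomorphic, hence
holomorphic. It is injective. By Proposition~\ref{prop:complete}(1),
its range is the closed subspace of $\cH$ on which $Q_\nu w=0$ for
$s\ne s_0$. Consequently, locally uniformly in $\Re\nu>0$,
\begin{equation}\label{eq:Gamma}
  \|\Gamma(\nu)\bff\|_{\cH}\approx\|\bff\| .
\end{equation}
Fix $\mu\notin\R$ with $\Re\mu>0$ and put $Z=\Gamma(\mu)\cJ(\mu)^{-1}$.

\begin{lem}\label{lem:krein}
  For $\Re\nu>0$ and $\bff\in L^2\oplus L^2$, the function
  $w=\Gamma(\nu)\bff-Z\cJ(\nu)\bff$ lies in the domain of $A$, and
  \[
    (A-\lambda(\nu))w=(\mu^2-\nu^2)Z\cJ(\nu)\bff .
  \]
\end{lem}

\begin{proof}
  The identity holds for $s\ne s_0$. The Cauchy data of the two terms
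  of $w$ have the same jump at $s_0$, namely the one represented by
  $\cJ(\nu)\bff$. So $w$ and $\dot w$ are continuous across $s_0$, and
  the identity holds on $X^\circ$ in the sense of distributions.
\end{proof}

We apply this to pairs of the form $I(\nu)f=(f,e^{2i\theta}U_-f)$. For
these, \eqref{eq:J} reads
\begin{equation}\label{eq:JI}
  \cJ(\nu)I(\nu)f=\big(e^{-i\theta}U_-(z-M)f,\,0\big)+K(\nu)(f,0).
\end{equation}

\begin{prop}\label{prop:ess}
  Let $\nu_0>0$. Then $\lambda(\nu_0)\in\ess A$ if and only if
  $z(\nu_0)\in\ess M$.
\end{prop}

\begin{proof}
  Suppose $z(\nu_0)\notin\ess M$. By Proposition~\ref{prop:J} and the
  analytic Fredholm theorem, $\cJ(\nu)^{-1}$ is holomorphic in a
  punctured disc about $\nu_0$. By \eqref{eq:resolvent}, so is
  $\langle R(\nu)F,F\rangle$ for every $F\in C_c^\infty$. Stone's
  formula shows that $A$ has no spectrum in a punctured neighborhood of
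  $\lambda(\nu_0)$. By Proposition~\ref{prop:complete}(1), the
  eigenspace at $\lambda(\nu_0)$ is $\Gamma(\nu_0)\ker\cJ(\nu_0)$,
  which has finite dimension.

  Conversely, suppose $z(\nu_0)\in\ess M$. Choose unit vectors
  $f_j\rightharpoonup0$ with $(z(\nu_0)-M)f_j\to0$, and put
  $\bff_j=I(\nu_0)f_j$. By \eqref{eq:JI} and compactness,
  $\cJ(\nu_0)\bff_j\to0$. The corresponding functions $w_j$ of
  Lemma~\ref{lem:krein} tend weakly to zero and satisfy
  $(A-\lambda(\nu_0))w_j\to0$. By \eqref{eq:Gamma}, their norms are
  bounded below for large $j$. Weyl's criterion completes the proof.
\end{proof}

\subsection{The essential spectrum}

Parts (1) and (2) of Theorem~\ref{thm:below} follow from
Theorem~\ref{thm:lap}(3), Proposition~\ref{prop:ess} and the next
lemma.

\begin{lem}
  If $\kappa$ has infinite order, then $\ess M$ is the unit circle. If
  $\kappa$ has order $m$, then $\ess M=\{z:z^m=c\}$ for a constant $c$
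  of modulus one.
\end{lem}

\begin{proof}
  The map $\kappa$ is homogeneous and acts on $S^*Y$. It preserves the
  tautological one-form, so it has the same order on $S^*Y$ as on
  $T^*Y\setminus0$.

  Suppose that $\zeta,\kappa\zeta,\dots,\kappa^{m-1}\zeta$ are distinct
  points of $S^*Y$. Choose $B\in\Psi^0$ with nonzero principal symbol
  supported close to $\zeta$. By Egorov's theorem $B^*M^kB$ is compact
  for $0<k<m$. Since $B$ is not compact, there are
  $\varphi_j\rightharpoonup0$ with $\|B\varphi_j\|=1$. For $|z|=1$ put
  \[
    f_j=m^{-1/2}\sum_{k=0}^{m-1}z^{-k}M^kB\varphi_j .
  \]
  Then $f_j\rightharpoonup0$, $\|f_j\|\to1$, and
  \begin{equation}\label{eq:tower}
    (z-M)f_j=m^{-1/2}z\,(1-z^{-m}M^m)B\varphi_j .
  \end{equation}

  If $\kappa$ has infinite order, such a point $\zeta$ exists for every
  $m$, since otherwise $\kappa^{m!}$ would be the identity. By
  \eqref{eq:tower}, every $z$ on the unit circle is within $2m^{-1/2}$
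  of $\ess M$. This proves the first statement.

  If $\kappa$ has order $m$, then $M^m$ is a Fourier integral operator
  associated with the identity. Thus $M^m\in\Psi^0$, and its principal
  symbol $c$ has modulus one. We claim that $c$ is constant. Let
  $P\in\Psi^1$ have principal symbol $p$ and vanishing subprincipal
  symbol. The family $P(s)=U_\pm(s,s_1)PU_\pm(s_1,s)$ solves
  $\dot P=\pm i[\Lambda,P]$. Since the subprincipal symbol of $\Lambda$
  vanishes, that of $P(s)$ solves a homogeneous transport equation, and
  so it vanishes as well. Applying this repeatedly, we see that
  \[
    M^{-m}PM^m=P+M^{-m}[P,M^m]
  \]
  has vanishing subprincipal symbol. Hence $\{p,c\}=0$ for every smooth
  $p$ homogeneous of degree one. So $dc=0$, and $c$ is constant because
  $S^*Y$ is connected. Therefore $M^m-c$ is compact and
  $\ess M\subset\{z^m=c\}$.

  For the reverse inclusion, average a Riemannian metric on $S^*Y$ to
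  make $\kappa$ an isometry. For $0<k<m$ the fixed set of $\kappa^k$ is
  then closed with empty interior, so some point has $m$ distinct
  iterates. If $z^m=c$, the right side of \eqref{eq:tower} tends to
  zero, and so $z\in\ess M$.
\end{proof}

\begin{remark}
  On de Sitter space, $\Lambda$ acts on spherical harmonics of degree
  $l$ by $l+\frac{n-1}{2}+O(l^{-1})$. Hence $M=e^{2\pi i\Lambda}$
  equals $(-1)^{n-1}$ modulo compact operators, and $\nu_*=n/2$.
\end{remark}

\subsection{The absolutely continuous spectrum}

An attractor yields a state whose frequency grows exponentially under
iteration of $M$.

\begin{lem}\label{lem:escape}
  If \eqref{eq:attractor} holds, there are $\delta>0$ and a nonzero
  $f\in L^2$ such that
  \[
    \|M^kf\|_{-1/2}+|\langle M^kf,f\rangle|\lesssim e^{-\delta k},
    \qquad k\ge0 .
  \]
\end{lem}

\begin{proof}
  Choose $B\in\Psi^0$ whose principal symbol $b$ takes values in
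  $[0,1]$, is supported in $\cC$, and equals one on
  $\kappa(\overline{\cC})$. By Egorov's theorem $(1-B)MB\in\cL^{-1}$.
  The principal symbol of $B^*M^{-1}\Lambda_0^{-1}MB$ is
  $b^2|\kappa(\zeta)|^{-1}$. By \eqref{eq:attractor} and compactness,
  it is strictly less than $a|\zeta|^{-1}$ for some $a<1$.
  G\aa rding's inequality gives
  \[
    \|MB\varphi\|_{-1/2}^2\le a\|\varphi\|_{-1/2}^2+C\|\varphi\|_{-1}^2 .
  \]
  Replace $B$ by $B\mathbf 1_{[N,\infty)}(\Lambda_0)$, which changes it
  by a smoothing operator. For $N$ large, $T=MB$ then has norm at most
  $e^{-\gamma}<1$ on $H^{-1/2}$.

  Let $\varphi$ be smooth. For $k\ge1$,
  \[
    M^{-k-1}T^{k+1}\varphi-M^{-k}T^k\varphi=M^{-k}(B-1)MB\,T^{k-1}\varphi,
  \]
  and the right side has $L^2$ norm
  $O(e^{-\gamma k}\|\varphi\|_{-1/2})$. So $f=\lim M^{-k}T^k\varphi$
  exists in $L^2$, and
  \begin{equation}\label{eq:cook}
    \|M^kf-T^k\varphi\|\lesssim e^{-\gamma k}\|\varphi\|_{-1/2},
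    \qquad k\ge1 .
  \end{equation}
  Since $B$ is not compact, the ratio
  $\|B\varphi\|/\|\varphi\|_{-1/2}$ can be made arbitrarily large. The
  case $k=1$ of \eqref{eq:cook} then gives $f\ne0$.

  Fix such a $\varphi$. By \eqref{eq:cook},
  $\|M^kf\|_{-1/2}\lesssim e^{-\gamma k}$. Let $C_1\ge1$ bound the norm
  of $T$ on $H^{1/2}$. For $j\ge1$ we have
  $\langle M^kf,f\rangle=\langle M^{k+j}f,M^jf\rangle$, and so
  \[
    |\langle M^kf,f\rangle|\lesssim
    \|M^{k+j}f\|_{-1/2}\|T^j\varphi\|_{1/2}+e^{-\gamma j}
    \lesssim e^{-\gamma k}C_1^j+e^{-\gamma j}.
  \]
  Taking $j$ close to a small fixed multiple of $k$ completes the
  proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}(3)]
  Let $f$ be given by Lemma~\ref{lem:escape}, and fix $\nu_0>0$. For
  $\Im\nu<0$ we have $|z|>1$, and we set
  \[
    f(\nu)=(z-M)^{-1}f=\sum_{k\ge0}z^{-k-1}M^kf,\qquad
    F(\nu)=Z\cJ(\nu)I(\nu)f(\nu).
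  \]
  As a function with values in $H^{-1/2}$, $f(\nu)$ extends
  holomorphically across the real axis. Since $K(\nu)\in\cL^{-1/2}$,
  formula \eqref{eq:JI} shows that $F(\nu)$ extends holomorphically to
  a neighborhood of $\nu_0$, with values in $\cH$. Write
  $F(\nu)=\sum_j(\nu-\nu_0)^jF_j$, with $\|F_j\|\lesssim(4r)^{-j}$ for
  some small $r>0$. Let $\mathfrak m_j$ be the spectral measure of
  $F_j$ for $A$. Then $\mathfrak m=\sum_j(2r)^{2j}\mathfrak m_j$ is a
  finite measure.

  For $|\nu-\nu_0|<r$ and $\Im\nu<0$, Lemma~\ref{lem:krein} gives
  \[
    \Gamma(\nu)I(\nu)f(\nu)=F(\nu)
    +(\mu^2-\nu^2)(A-\lambda(\nu))^{-1}F(\nu).
  \]
  By \eqref{eq:Gamma} and the Cauchy--Schwarz inequality,
  \begin{equation}\label{eq:poissonint}
    \|(z-M)^{-1}f\|^2\lesssim1+
    \int\frac{d\mathfrak m(x)}{|x-\lambda(\nu)|^2}.
  \end{equation}

  Take $\lambda(\nu)=x_0+i\epsilon$, with $x_0$ near $\lambda(\nu_0)$,
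  and let $\epsilon\downarrow0$. Then $|z|^2-1\approx\epsilon$. The
  quantity $(|z|^2-1)\|(z-M)^{-1}f\|^2$ is the Poisson integral of the
  spectral measure of $f$ for $M$. By Lemma~\ref{lem:escape}, this
  measure has a real analytic density that is not identically zero. So
  the Poisson integral has a positive limit for all but finitely many
  $x_0$ near $\lambda(\nu_0)$. For these $x_0$, \eqref{eq:poissonint}
  gives
  \[
    \liminf_{\epsilon\downarrow0}
    \int\frac{\epsilon\,d\mathfrak m(x)}{(x-x_0)^2+\epsilon^2}>0 .
  \]
  By Fatou's theorem, the absolutely continuous part of $\mathfrak m$
  has positive density almost everywhere near $\lambda(\nu_0)$. Since
  $\mathfrak m$ is a countable sum of spectral measures of $A$, the
  point $\lambda(\nu_0)$ lies in the absolutely continuous spectrum.
  Theorem~\ref{thm:lap}(3) covers the rest of the line.
\end{proof}

\section{An application to perturbations of de Sitter space}
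\label{sec:application}

We now prove Theorem~\ref{thm:examples}. Let $h$ be the round metric on
$\mathbb S^n\subset\R^{n+1}$, let $dy$ be its volume density, and let
$\Phi_t$ be the Hamilton flow of $|\eta|=|\eta|_h$. This flow has least
period $2\pi$. For real $a\in C_c^\infty((0,\pi)\times\mathbb S^n)$ and
small $\epsilon>0$, consider
\[
  g_\epsilon=\frac{-ds^2+(1+\epsilon a)^{-2}h}{\sin^2s}.
\]
The maps $\kappa_\pm$ are the flows of $\mp(1+\epsilon a)|\eta|$.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
  For (1), take $a=a(s)$ with $\int a\,ds=1$. Then
  $\kappa=\Phi_{-2\epsilon}$, which has infinite order when
  $\epsilon/\pi$ is irrational. In that case the spectrum is $\R$ by
  Theorem~\ref{thm:below}(1).

  All the operators in \eqref{eq:resolvent} preserve each space of
  spherical harmonics, and on such a space $\cJ(\nu)$ is a finite
  matrix. Hence $\langle R(\nu)F,F\rangle$ is meromorphic in
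  $\Re\nu>0$ whenever $F\in C_c^\infty$ involves only finitely many
  harmonics. These $F$ are dense, so by Stone's formula the spectrum
  below $n^2/4$ is pure point. As the spectrum has no gaps, the
  eigenvalues are dense there.

  For (2), take $a=b(s)y_1$, where $y_1$ is the first coordinate of
  $y\in\R^{n+1}$ and $\int b(s)\cos s\,ds=\frac12$. Let
  $\omega\in\R^{n+1}$ be the unit tangent vector dual to
  $\eta/|\eta|$, so that $y_1\circ\Phi_t=y_1\cos t+\omega_1\sin t$.
  Then $\kappa_\pm=\Phi_{\mp\pi}\circ\tilde\kappa_\pm$, where
  $\tilde\kappa_\pm$ is the flow of
  \[
    \mp\epsilon\,b(s)\,|\eta|\,(y_1\cos s\mp\omega_1\sin s).
  \]
  Thus $\kappa=\tilde\kappa_-^{-1}\circ\tilde\kappa_+$. At $\epsilon=0$
  this map is the identity, and its derivative in $\epsilon$ is the
  Hamilton vector field $H_p$ of $p=-y_1|\eta|$. We have
  \[
    H_{y_1}|\eta|=-\omega_1,\qquad H_{|\eta|}\omega_1=-y_1,\qquad
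    |\eta|H_{y_1}\omega_1=\omega_1^2-(1-y_1^2).
  \]
  It follows that $H_p|\eta|=\omega_1|\eta|$ and
  $H_p\omega_1=1-\omega_1^2$. Uniformly on $T^*\mathbb S^n\setminus0$,
  \[
    \omega_1\circ\kappa=\omega_1+\epsilon(1-\omega_1^2)+O(\epsilon^2),
    \qquad
    \frac{|\eta|\circ\kappa}{|\eta|}=1+\epsilon\omega_1+O(\epsilon^2).
  \]
  For small $\epsilon>0$ the cone $\cC=\{\omega_1>\frac12\}$ therefore
  satisfies \eqref{eq:attractor}, and Theorem~\ref{thm:below}(3)
  applies.
\end{proof}

\end{document}
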